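\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\def\gK{\lie{g},K}
\def\brgK{(\gK)}
\def\hR{\lie{h}_{\R}}
\def\tm{\lie{t}_{\lie{m}}}
\def\q{\lie{q}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\bT{\mathbf{T}}
\def\Wmod{\cW_{K}^{\mathrm{mod}}}
\def\Wh{\mathrm{Wh}_{\eta}^{-\infty}}
\DeclareMathOperator{\Hom}{Hom}
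\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[The space of Whittaker functions]
{On the structure of the space of Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real reductive algebraic group $G$, we determine the $\brgK$-module of all $K$-finite Whittaker functions, with no condition on infinitesimal character or growth. It is coinduced from the module of Weyl group invariant smooth functions on a real Cartan subspace. We then prove a Paley--Wiener theorem for the transform of $K$-finite Schwartz functions by Jacquet integrals. As a consequence, both the whole space and its subspace of functions of uniform moderate growth are injective in the category of all $\brgK$-modules.
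\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

A basic problem of harmonic analysis is to describe a space of functions on a homogeneous space as a representation. For square integrable functions the answer is a Plancherel formula. For smooth functions the irreducible constituents are glued to one another, and one has to describe the module itself. In this paper we do so for Whittaker functions.

Let $G$ be an open subgroup of the group of real points of a connected reductive algebraic group, and let $G=KAN$ be an Iwasawa decomposition. Fix a non-degenerate unitary character $\eta$ of $N$. The map $g\mapsto g^{-1}$ identifies the space $C^{\infty}(G/N;\eta)$ of Whittaker functions with
\[
\cW:=\{f\in C^{\infty}(G)\mid f(ng)=\eta(n)f(g),\ n\in N,\ g\in G\},
\]
on which $G$ acts by right translation. Let $\cW_{K}$ be the subspace of $K$-finite vectors. Let $\Wmod$ consist of the $f\in\cW_K$ of uniform moderate growth: for some $d$, all the derivatives $Df$, $D\in U(\lie{g})$, are $O(\|g\|^{d})$, where $\|\cdot\|$ is an algebraic norm.

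The theory of Whittaker models (\cite{Kos}, \cite{GW}, \cite{M}, \cite{W}) describes the submodules of $\cW_K$ of finite length. Taniguchi \cite{T1} named the structure of the whole space as the ultimate goal, and began with the standard Whittaker $\brgK$-modules, which are cut out by an infinitesimal character. He determined them for generic infinitesimal characters, and at regular integral ones for $U(n,1)$ and $Spin(r,1)$ (\cite{T1}, \cite{T2}). In \cite{T3} he proves a self-duality for split groups, and notes that these modules are injective among the modules with the same infinitesimal character. These results concern only functions which are finite under the center $Z=Z(\lie{g})$ of $U(\lie{g})$.

Our answer is already visible for $G=SL(2,\R)$. The $K$-fixed part of $\cW$ is $C^{\infty}(\R)$, and in suitable coordinates $Z$ is generated by $\partial_{x}^{2}-e^{2x}$. Given $f$, solve
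\[
u_{tt}=u_{xx}-e^{2x}u,\qquad u(x,0)=f(x),\quad u_{t}(x,0)=0,
\]
and record $u(0,t)$ and $u_{x}(0,t)$. The equation is hyperbolic in the $x$-direction too. So we obtain a bijection onto the pairs of even smooth functions of $t$, and it turns $\partial_{x}^{2}-e^{2x}$ into $\partial_{t}^{2}$.

In general, let $P=MAN$ be the minimal parabolic subgroup, $\lie{h}=\tm+\lie{a}$ a Cartan subalgebra with $\tm\subset\lie{m}$, and $W$ its Weyl group. Put $\hR=\sqrt{-1}\,\lie{t}_{\lie{m},0}+\lie{a}_{0}$. By the Harish-Chandra isomorphism, $Z=S(\lie{h})^{W}$ acts on
\[
\cC:=C^{\infty}(\hR)^{W}
\]
by differential operators with constant coefficients. For an $\lie{n}$-module $V$, put $V_{\eta}=V/\sum_{X\in\lie{n}}(X-\eta(X))V$. Let $\cH$ be the Hecke algebra of $K$-finite distributions on $G$ supported in $K$. The main theorem on the whole space is

\begin{theorem}[Theorem~\ref{theorem:whole}]
For every $\brgK$-module $V$ there is a natural isomorphism
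\[
\Hom_{\gK}(V,\cW_{K})\simeq\Hom_{Z}(V_{\eta},\cC).
\]
In other words, $\cW_{K}\simeq\Hom_{Z}(\cH_{\eta},\cC)_{K}$. This module is injective in the category of all $\brgK$-modules, and its $Z$-finite vectors are dense in $\cW$.
\end{theorem}

Injectivity means that every formally compatible system of invariant differential equations can be solved in $\cW_K$.

Functions of moderate growth are governed by Jacquet integrals. For $\delta\in\widehat{M}$ and $\nu\in\lie{a}^{\ast}$, let $\pi_{\delta,\nu}$ be the normalized principal series representation. We realize it on $X_{\delta}^{\infty}=C^{\infty}(K\times_{M}V_{\delta})$ and write $X_{\delta}$ for the $K$-finite vectors. Let
\[
J_{\nu}:X_{\delta}^{\infty}\to V_{\delta},\qquad J_{\nu}(\psi)=\int_{N}\psi(nw_{0})\eta(n)\,dn
\]
be the holomorphically continued Jacquet integral, where $w_0$ represents the longest element of the little Weyl group $W_A$.

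Let $\cS_{\eta}$ be the space of right $K$-finite smooth functions $f$ with $f(ng)=\eta(n)^{-1}f(g)$ such that $f(ak)$ and all its derivatives decrease faster than every exponential in $|\log a|$. For a finite set $\Gamma\subset\widehat{K}$, let $e_{\Gamma}\in\cH$ be the corresponding idempotent. The space $U_{\Gamma}=\bigoplus_{\delta}\Hom(e_{\Gamma}X_{\delta},V_{\delta})$ is finite dimensional. Put
\[
j(g,\nu)=\bigl(J_{\nu}\circ\pi_{\delta,\nu}(g)\bigr)_{\delta}\in U_{\Gamma},
\qquad
\hat{f}(\nu)=\int_{N\backslash G}f(g)j(g,\nu)\,dg\quad(f\in\cS_{\eta}e_{\Gamma}).
\]
By a \emph{relation} we mean a linear functional on $U_{\Gamma}$-valued entire functions which involves finitely many derivatives at finitely many points and annihilates $j(g,\cdot)$ for all $g\in G$. A \emph{strip} is a set $\{|\re\nu|\leq R\}$.

\begin{theorem}[Theorem~\ref{theorem:PW}]
The map $f\mapsto\hat{f}$ is a topological isomorphism from $\cS_{\eta}e_{\Gamma}$ onto the space of entire functions $\lie{a}^{\ast}\to U_{\Gamma}$ which decrease rapidly on every strip and are annihilated by all relations.
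\end{theorem}

For an irreducible $\brgK$-module $\pi$, let $I(\pi)$ be its injective envelope among all $\brgK$-modules, and let $\Wh(\pi)$ be the space of continuous Whittaker functionals on its smooth globalization.

\begin{theorem}[Theorem~\ref{theorem:moderate}]
The module $\Wmod$ is injective, and hence a direct summand of $\cW_{K}$. Moreover
\[
\cW_{K}\simeq\bigoplus_{\pi}I(\pi)^{\oplus\dim\pi_{\eta}}\oplus I',
\qquad
\Wmod\simeq\bigoplus_{\pi}I(\pi)^{\oplus\dim\Wh(\pi)}\oplus I'',
\]
where $I'$ and $I''$ are injective and have no non-zero $Z$-finite vector.
\end{theorem}

The group is not assumed to be quasi-split. On modules of finite length, the two injectivity statements reduce to the exactness theorems of Kostant and Lynch and of Casselman, recalled in Theorem~\ref{theorem:known}. For $p$-adic groups, the Paley--Wiener theorem for Whittaker functions is due to Delorme \cite{D}, and the projectivity of the Gelfand--Graev representation appears in Chan--Savin \cite{CS}. For real groups the $L^{2}$-theory is due to Harish-Chandra, Wallach and van den Ban (see \cite{W}, \cite{vdB}). As far as we recall, van den Ban has also announced in lectures a Paley--Wiener theorem for Whittaker functions supported in a translated cone. We have not seen a written account and do not use it.

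Several ideas in the proofs come from earlier work. The example above is the classical transmutation for Sturm--Liouville operators. Hörmander's treatment of constant coefficient systems was brought to symmetric spaces by Olbrich and Palmirotta \cite{OP}. The reading of Arthur--Campoli relations through the Hecke algebra is due to van den Ban and Souaifi \cite{BS}. Reduction to the spherical principal series, with interpolation by functions which cancel the poles of intertwining operators, follows \cite{BK} and \cite{GKKS}. We use the Bruhat filtration of \cite{CHM}, and our descending induction is modeled on Kashiwara's argument for Harish-Chandra modules \cite{Ka}.

The paper is organized as follows. \S\ref{section:multipliers} collects the results we quote and constructs multipliers. The whole space is determined in \S\ref{section:whole}; the key estimate is Proposition~\ref{proposition:Toda}. \S\ref{section:families} treats principal series in families. The Paley--Wiener theorem and the structure of $\Wmod$ are obtained in \S\ref{section:moderate}. \S\ref{section:ending} states what remains open.

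We end this section with notation. The Lie algebra of a group $L$ is $\lie{l}_{0}$, and $\lie{l}$ is its complexification. We fix an invariant form $\langle\ ,\ \rangle$ which is positive on $\hR$. Real parts in $\lie{h}^{\ast}$ refer to $\hR$, and $\omega\in Z$ is defined by $\omega(\lambda)=\langle\lambda,\lambda\rangle$. The infinitesimal character of $\pi$ is $\Lambda_{\pi}$. That of $\pi_{\delta,\nu}$ is $\Lambda_{\delta}+\nu$, with $\Lambda_\delta\in\tm^\ast$. The set of simple restricted roots is $\Pi$, and $\rho$ is the usual half sum. We put $\cO=S(\lie{h})$. Its maximal ideals are written $\q_{\lambda}$, and those of $Z$ are written $\q$.

We identify $\brgK$-modules with non-degenerate $\cH$-modules. For a right $\cH$-module $\mathcal{L}$ we put $\mathcal{L}(V)=\mathcal{L}\otimes_{\cH}V$. Recall that a finitely generated $\brgK$-module is finitely generated over $U(\lie{n})\otimes Z$, that its $K$-isotypic components are finitely generated over $Z$, and that an admissible module annihilated by $\q^k$ has finite length (\cite[Chapters 3, 4]{W}).

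\section{Multipliers and Whittaker models}\label{section:multipliers}

\subsection{Constant coefficients}
Put $\varpi(\lambda)=(1+|\lambda|)e^{|\re\lambda|}$. Let $\cA$ be the algebra of entire functions on $\lie{h}^{\ast}$ bounded by $C\varpi^{m}$ for some $C,m$. The Fourier--Laplace transform identifies $\cA$ with the dual of $C^{\infty}(\hR)$, and $\cA^{W}$ with the dual of $\cC$.

Let $\Delta$ be the product of the positive coroots and $\{h_{i}\}$ a homogeneous basis of $\cO$ over $Z$. There are $h_{i}^{\ast}\in\cO$ with $\sum_{i}h_{i}\,w(h_{i}^{\ast})=\delta_{w,1}\Delta$. So an entire function $\gamma$ has the unique expansion
\begin{equation}\label{eq:basis}
\gamma=\sum_{i}h_{i}\gamma_{i},\qquad
\gamma_{i}=\Delta^{-1}\sum_{w\in W}\sgn(w)\,w(h_{i}^{\ast}\gamma)
\end{equation}
with invariant entire $\gamma_{i}$. Division by a polynomial, when the quotient is entire, preserves all the growth conditions used in this paper. In particular $\cA=\cA^{W}\otimes_{Z}\cO$. The same remarks apply to $W_{A}$.

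\begin{theorem}[Ehrenpreis, Malgrange; see {\cite[\S7.6]{Ho}}]
The $\cO$-module $C^{\infty}(\hR)$ is injective. For a finitely generated $\cO$-module $L$, the map $\cA\otimes_{\cO}L\to\prod_{\lambda,k}L/\q_{\lambda}^{k}L$ is injective.
\end{theorem}

Since $\cO$ is free over $Z$ and the $W$-invariants form a direct summand, we get

\begin{corollary}\label{corollary:EM}
The $Z$-module $\cC$ is injective, and $\cA^{W}/\q^{k}\cA^{W}=Z/\q^{k}$. For a finitely generated $Z$-module $L$, we have $\bigcap_{\q,k}\q^{k}(\cA^{W}\otimes_{Z}L)=0$.
\end{corollary}

\subsection{Multipliers}
Let $\cE$ be the space of right $K$-finite compactly supported distributions on $G$. Let $\cS$ be the space of right $K$-finite smooth functions whose derivatives decrease faster than every power of $\|g\|$. Both are right $\cH$-modules and left $G$-modules. For a finite dimensional rational representation $F$ of $G$, multiplication by matrix coefficients gives natural $G$-isomorphisms
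\begin{equation}\label{eq:tensor}
\cE(F\otimes V)\simeq F\otimes\cE(V),\qquad\cS(F\otimes V)\simeq F\otimes\cS(V).
\end{equation}
They send $u\otimes f\otimes v$ to $(g\mapsto u(g)\,gf)\otimes v$.

For $t\in\hR$, put $\gamma_{t}(\lambda)=|W|^{-1}\sum_{w}e^{(w\lambda)(t)}$.

\begin{lemma}\label{lemma:multiplier}
For $\gamma\in\cA^{W}$ there is a unique $e_{\Gamma}^{\gamma}\in e_{\Gamma}\cE e_{\Gamma}$ such that $\pi(e_{\Gamma}^{\gamma})=\gamma(\Lambda_{\pi})\pi(e_{\Gamma})$ for every irreducible $\pi$. Moreover:
\begin{enumerate}
\item On a set $\{|\gamma|\leq C\varpi^{m}\}$, the map $\gamma\mapsto e_{\Gamma}^{\gamma}$ is bounded and takes pointwise convergent sequences to weakly convergent ones.
\item If $\gamma$ decreases rapidly on strips, then $e_{\Gamma}^{\gamma}\in C_{c}^{\infty}(G)$.
\item In a smooth Fr\'echet representation of moderate growth, each seminorm of $e_{\Gamma}^{\gamma_{t}}v$ is at most $e^{C|t|}$ times another seminorm of $v$.
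\end{enumerate}
\end{lemma}

\begin{proof}
Arthur \cite[Theorem III.4.2]{A} attaches to each left and right $K$-finite $f\in C_{c}^{\infty}(G)$ a function $f_{\gamma}$ of the same kind with $\pi(f_{\gamma})=\gamma(\Lambda_{\pi})\pi(f)$. The radius of the support increases at most by the exponential type of $\gamma$. For a test function $\varphi$, the Plancherel formula gives
\begin{equation}\label{eq:Plancherel}
\langle f_{\gamma},\varphi\rangle=\int\gamma(\Lambda_{\pi})\tr\bigl(\pi(f)\pi(\check{\varphi})\bigr)\,d\pi,
\qquad\check\varphi(g)=\varphi(g^{-1}).
\end{equation}
On the tempered representations with $\pi(e_{\Gamma})\neq0$, both $\re\Lambda_{\pi}$ and the rank of $\pi(e_{\Gamma})$ are bounded. The Plancherel measure has polynomial growth there, and
\[
\|\pi(\check{\varphi})\|\leq C_{k}(1+|\Lambda_{\pi}|)^{-2k}\sum_{i\leq k}\|\omega^{i}\varphi\|_{L^{1}}.
\]
Let $f=e_{\Gamma}*\alpha*e_{\Gamma}$, where $\alpha$ runs through an approximate identity. Then $f_{\gamma}$ converges to a compactly supported distribution $e_\Gamma^\gamma$, given by \eqref{eq:Plancherel} with $f=e_{\Gamma}$. Uniqueness also follows from the Plancherel formula.

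Assertion (1) is read off from \eqref{eq:Plancherel} and the bound for the support. In (2), all $\omega^{k}e_{\Gamma}^{\gamma}$ are square integrable, and elliptic regularity applies. For (3), note that $|\gamma_{t}(\Lambda_{\pi})|\leq e^{C|t|}$ in \eqref{eq:Plancherel}, that the support has radius at most $|t|$, and that volumes of balls grow at most exponentially.
\end{proof}

By uniqueness, these distributions are multiplicative in $\gamma$, compatible as $\Gamma$ varies, and commute with $\cH$. So they extend the action of $Z$ to an action of $\cA^{W}$ on $\cE$, $\cS$, $\cW_{K}$ and the other spaces of $K$-finite vectors below.

\begin{lemma}\label{lemma:finite}
Every left $K$-finite element of $\cE$ belongs to $\cA^{W}\cH$.
\end{lemma}

\begin{proof}
Let $u\in e_{\Gamma}\cE e_{\Gamma}$. Put $L=\bigoplus_{\delta}S(\lie{a})\otimes\End(e_{\Gamma}X_{\delta})$, with $z\in Z$ acting by $z(\Lambda_{\delta}+\nu)$. This is a finitely generated $Z$-module. Let $L'$ be the image of $e_{\Gamma}\cH e_{\Gamma}$ under $h\mapsto(\pi_{\delta,\nu}(h))_{\delta}$.

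The function $(\pi_{\delta,\nu}(u))_{\delta}$ is entire and bounded by $C\varpi(\nu)^{m}$. Extend its entries to $\lie{h}^{\ast}$, constantly along $\tm^{\ast}$, and apply \eqref{eq:basis}. We see that this function is the image of some $x\in\cA^{W}\otimes_{Z}L$.

A linear functional on $L/\q^{k}L$ acts on $e_{\Gamma}\cE e_{\Gamma}$ as the pairing with an analytic function on $G$, namely a sum of $\nu$-derivatives of matrix coefficients. If the functional annihilates $L'$, this function vanishes to infinite order along $K$, so it is zero. Hence the image of $x$ in $\cA^{W}\otimes_{Z}(L/L')$ vanishes modulo every $\q^{k}$. By Corollary~\ref{corollary:EM} it is zero.

Thus $u$ and some element of $\cA^{W}\cH$ act alike in all principal series. By the subquotient theorem they act alike in all irreducible representations, so they are equal.
\end{proof}

\subsection{Whittaker models}
We have $G\simeq N\times AK$. By the Poincar\'e lemma on $N$, the space of coinvariants $\cE_{\eta}e_{\Gamma}$ is the dual of the Fr\'echet space $e_{\Gamma}\cW$. In the same way, $u\mapsto\int_{N}u(n\,\cdot)\eta(n)\,dn$ identifies the coinvariants of $\cS$ with the space $\cS_{\eta}$ of \S\ref{section:introduction}, and $H_{i}(\lie{n},\cS\otimes\C_{-\eta})=0$ for $i>0$.

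We quote the following results; for (1)--(3) see also \cite[\S2]{T3}.

\begin{theorem}\label{theorem:known}
Let $Q$ range over the $\brgK$-modules of finite length.
\begin{enumerate}
\item \textup{(\cite{Kos}, \cite{L})} The functor $Q\mapsto Q_{\eta}$ is exact.
\item \textup{(\cite{GW}, \cite{M})} Evaluation at $1$ is a bijection $\Hom_{\gK}(Q,\cW_{K})\to(Q_{\eta})^{\ast}$.
\item \textup{(\cite{CHM}, \cite{W})} The functor $\Wh(Q)=\Hom_{\gK}(Q,\Wmod)$ is exact.
\item \textup{(\cite[\S15.4]{W})} $J_{\nu}$ is an entire family of continuous maps, and its components form a basis of $\Wh(\pi_{\delta,\nu})$ for every $\nu$.
\item \textup{(\cite{B})} If an element of $\cS_{\eta}$ or $\cE_{\eta}$ annihilates the function $g\mapsto\ell(\pi(g)v)$ for all irreducible unitary $\pi$, all $\ell\in\Wh(\pi)$ and all $K$-finite $v$, then it is zero.
\end{enumerate}
\end{theorem}

Statement (5) for $\cS_\eta$ is the Gelfand--Kostyuchenko theorem, applied to a direct integral decomposition of $L^{2}(N\backslash G;\eta^{-1})$. The case of $\cE_\eta$ follows by convolution with test functions.

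\section{The whole space}\label{section:whole}

In this section we first treat the $K$-fixed vectors by differential equations. The other $K$-types are then reached by tensoring with finite dimensional representations.

\subsection{The Toda system}
Put $\cV=U(\lie{g})\otimes_{U(\lie{k})}\C$ and $\D=\End_{\gK}(\cV)\simeq S(\lie{a})^{W_{A}}$. We identify $\cW^{K}$ with $C^{\infty}(A)$ by $f\mapsto a^{-\rho}f(a)$. Let $\mathcal{R}_{+}$ be the space of polynomials without constant term in the functions $a^{\alpha}$, $\alpha\in\Pi$.

By the Iwasawa decomposition, an element $D\in\D$ of degree $d$ acts as $D(\partial)$ plus an operator of order less than $d$ with coefficients in $\mathcal{R}_{+}$. The Laplacian acts as $\Delta_{A}-\sum_{\alpha\in\Pi}\kappa_{\alpha}a^{2\alpha}$ for some constants $\kappa_\alpha$. Let $h_{1}=1,\dots,h_{n}$ be a homogeneous basis of $S(\lie{a})$ over $\D$, of degrees $d_{i}$.

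\begin{proposition}\label{proposition:Toda}
There are smooth functions $t_{j}(a,\nu)$, entire and $W_{A}$-invariant in $\nu$, such that every joint eigenfunction $f$ of $\D$ with eigenvalue $\nu$ satisfies
\[
f(a)=\sum_{j}t_{j}(a,\nu)\,(h_{j}(\partial)f)(1).
\]
For $a$ in a compact set, each $a$-derivative of $t_{j}$ is bounded by $C\varpi(\nu)^{m}$.
\end{proposition}

\begin{proof}
For $H\in\lie{a}_{0}$, expand $Hh_{i}$ in the basis $\{h_{j}\}$ and replace the coefficients by the corresponding operators on $\cW^K$. The error has lower order and coefficients in $\mathcal{R}_{+}$, and we expand it in the same way. By induction, the vector $\mathbf{f}=(h_{i}(\partial)f)_{i}$ satisfies
\begin{equation}\label{eq:system}
\partial_{H}\mathbf{f}=\bigl(\Omega_{H}^{0}(\nu)+\Omega_{H}^{1}(a,\nu)\bigr)\mathbf{f},
\end{equation}
with matrices linear in $H$. Here $\Omega_{H}^{0}$ is the matrix of multiplication by $H$ on the $\D$-module $S(\lie{a})$. Its $(i,j)$ entry has degree at most $1+d_{i}-d_{j}$, and its trace is $\sum_{s\in W_{A}}s\nu(H)$. The $(i,j)$ entry of $\Omega_{H}^{1}$ lies in $\mathcal{R}_{+}\otimes\D$ and has degree at most $d_{i}-d_{j}$ in $\nu$. In particular $\tr\Omega_{H}^{1}$ does not depend on $\nu$.

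Define $T(a,\nu)$ by solving \eqref{eq:system} along rays, with $T(1,\nu)=1$, and let $(t_{j})$ be its first row. Only the estimate needs proof. After conjugation by $\mathrm{diag}((1+|\nu|)^{d_{i}})$, the coefficients of \eqref{eq:system} are $O(1+|\nu|)$. Gronwall's inequality gives
\begin{equation}\label{eq:crude}
\|T(a,\nu)\|\leq Ce^{C|\nu|}.
\end{equation}

Now let $\nu$ be purely imaginary. Consider the series (cf.\ \cite{Ha})
\[
\Phi_{\nu}(a)=\sum_{\mu\in2\mathbb{Z}_{\geq0}\Pi}c_{\mu}a^{\nu+\mu},\qquad
c_{0}=1,\quad\langle\mu,\mu+2\nu\rangle c_{\mu}=\sum_{\alpha}\kappa_{\alpha}c_{\mu-2\alpha}.
\]
Since $|\langle\mu,\mu+2\nu\rangle|\geq|\mu|^{2}$, we have $|c_{\mu}|\leq C^{k}/(k!)^{2}$ uniformly in $\nu$, where $2k$ is the height of $\mu$. So $\Phi_{\nu}$ is an eigenfunction of the Laplacian, and on compact sets its derivatives grow polynomially in $\nu$. For $D\in\D$, the series $D\Phi_{\nu}$ obeys the same recursion and has leading coefficient $D(\nu)$. Hence $D\Phi_{\nu}=D(\nu)\Phi_{\nu}$.

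The matrix $\Xi(a,\nu)=(h_{i}(\partial)\Phi_{s\nu}(a))_{i,s}$ therefore satisfies \eqref{eq:system}, and $\Xi(a,\nu)=T(a,\nu)\Xi(1,\nu)$. Take $H$ strictly dominant. As $t\to-\infty$,
\[
e^{-t\sum_{s}s\nu(H)}\det\Xi(\exp tH,\nu)\longrightarrow q(\nu):=\det(h_{i}(s\nu)),
\]
and $q$ is a non-zero polynomial. Liouville's formula gives
\[
\det\Xi(1,\nu)=c\,q(\nu),\qquad c=\exp\int_{-\infty}^{0}\tr\Omega_{H}^{1}(\exp tH)\,dt.
\]
The constant $c\neq0$ is independent of $\nu$. By Cramer's rule, $q(\nu)T(a,\nu)$ grows polynomially for imaginary $\nu$. By \eqref{eq:crude} and the Phragm\'en--Lindel\"of theorem it is bounded by $C\varpi(\nu)^{m}$ on all of $\lie{a}^{\ast}$, and we may divide by $q$.

Finally, $T=\Xi(a)\Xi(1)^{-1}$ satisfies \eqref{eq:system} in all directions for generic imaginary $\nu$, hence for all $\nu$. This bounds the derivatives.
\end{proof}

\subsection{Determination of the whole space}
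For a $\brgK$-module $V$, define
\[
\Psi_{V}:\cA^{W}\otimes_{Z}V_{\eta}\to\cE_{\eta}(V),\qquad
\gamma\otimes v\mapsto e_{\Gamma}^{\gamma}\otimes v\quad(e_{\Gamma}v=v).
\]
For $V=\cH$, the next result is a Paley--Wiener theorem for Whittaker distributions with compact support modulo $N$.

\begin{theorem}\label{theorem:compact}
The map $\Psi_{V}$ is bijective.
\end{theorem}

\begin{proof}
We first show surjectivity for $V=\cV$. The space $\cE_{\eta}(\cV)$ is the dual of $C^{\infty}(A)$. For $u$ in it, the function $\gamma_{j}(\nu)=\langle u,t_{j}(\cdot,\nu)\rangle$ is entire, $W_{A}$-invariant and bounded by $C\varpi^{m}$. By the spherical Paley--Wiener theorem (\cite[Chapter III, \S5]{He}), it is the spherical transform of a $K$-biinvariant $u_{j}\in\cE$.

By Proposition~\ref{proposition:Toda}, the functionals $u$ and $f\mapsto\sum_{j}(h_{j}(\partial)\,u_{j}f)(1)$ agree on joint eigenfunctions. So they are equal, by Theorem~\ref{theorem:known}(5). The second one comes from $\sum_jU(\lie{g})*u_{j}$, whose elements are left $K$-finite. By Lemma~\ref{lemma:finite}, $u$ lies in the image of $\Psi_{\cV}$.

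Let $\mathcal{N}$ be the quotient of the $\lie{g}$-module $\cE(\cV)$ by its $K$-finite vectors. We have just shown that $\mathcal{N}_{\eta}=0$. A finite dimensional rational representation $F$ has an $\lie{n}$-filtration with trivial quotients, so $(F\otimes\mathcal{N})_{\eta}=0$. By \eqref{eq:tensor}, the $K$-finite vectors of $\cE(F\otimes\cV)$ map onto $\cE_{\eta}(F\otimes\cV)$. Since $F\otimes\cV=U(\lie{g})\otimes_{U(\lie{k})}F$, Lemma~\ref{lemma:finite} shows that $\Psi_{F\otimes\cV}$ is onto. Every $K$-type occurs in some $F$, so every $V$ is a quotient of a direct sum of such modules. Hence $\Psi_V$ is onto.

For injectivity we may assume that $V$ is finitely generated. The module $Q=V/\q^{k}V$ has finite length, $\cA^{W}\otimes_{Z}Q_{\eta}=Q_{\eta}$, and $\Psi_{Q}$ is injective by Theorem~\ref{theorem:known}(2). So the kernel of $\Psi_{V}$ lies in $\q^{k}(\cA^{W}\otimes_{Z}V_{\eta})$ for all $\q,k$. It is zero by Corollary~\ref{corollary:EM}.
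\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{theorem:whole}
For every $\brgK$-module $V$, the formula $\phi^{\sharp}(v)(t)=(\gamma_{t}\phi(v))(1)$ defines an isomorphism
\[
\Hom_{\gK}(V,\cW_{K})\simeq\Hom_{Z}(V_{\eta},\cC).
\]
The module $\cW_{K}\simeq\Hom_{Z}(\cH_{\eta},\cC)_{K}$ is injective. If $V$ is finitely generated, the homomorphisms whose image has finite length are dense in $\Hom_{\gK}(V,\cW_{K})$.
\end{theorem}

Here the topology is that of convergence of each $\phi(v)$ in $C^{\infty}(G)$. The case $V=\cH e_\Gamma$ gives the density of the $Z$-finite vectors in $\cW$.

\begin{proof}
By Lemma~\ref{lemma:multiplier}(1), $\gamma\mapsto(\gamma\phi(v))(1)$ is a bounded functional on the dual $\cA^{W}$ of the nuclear Fr\'echet space $\cC$. So it is an element $\phi^{\sharp}(v)$ of $\cC$, and it depends continuously on $\phi(v)$. It is $Z$-linear in $v$ and depends only on the class of $v$ in $V_{\eta}$.

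Let $V$ be finitely generated, and choose a presentation $Z^{a}\to Z^{b}\to V_{\eta}\to0$. By Corollary~\ref{corollary:EM}, the image of $(\cA^{W})^{a}$ in $(\cA^{W})^{b}$ is weakly closed. So the dual of the Fr\'echet space $\Hom_{Z}(V_{\eta},\cC)$ is $\cA^{W}\otimes_{Z}V_{\eta}$. For $V=\cH e_{\Gamma}$ the transpose of $\phi\mapsto\phi^{\sharp}$ is $\Psi_{V}$. A continuous map of Fr\'echet spaces with bijective transpose is bijective, so we have an isomorphism in this case. Both functors take cokernels to kernels and sums to products, and the general case follows.

For injectivity it now suffices, by Corollary~\ref{corollary:EM}, to show that $V\mapsto V_{\eta}$ is exact. Let $V'\subset V$ be finitely generated and let $x$ be in the kernel of $V'_{\eta}\to V_{\eta}$. By the Artin--Rees lemma, $V'\cap\q^{n}V\subset\q^{k}V'$ for large $n$. Apply Theorem~\ref{theorem:known}(1) to $V'/(V'\cap\q^{n}V)\subset V/\q^{n}V$. We get $x\in\q^{k}V'_{\eta}$ for all $\q,k$, so $x=0$ by Krull's theorem. Direct limits give the general case.

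Lastly, for finitely generated $V$ the isomorphism is topological by the open mapping theorem. An element of $\cA^{W}\otimes_{Z}V_{\eta}$ which annihilates every $\Hom_{Z}(V_{\eta}/\q^{k}V_{\eta},\cC)$ is zero by Corollary~\ref{corollary:EM}. The density follows from the Hahn--Banach theorem.
\end{proof}

\section{Principal series in families}\label{section:families}

We turn to moderate growth. In this section we compute the coinvariants of principal series representations, uniformly for parameters in a strip.

\subsection{Function spaces}
Let $U$ be a Fr\'echet space. Let $\cF(U)$ be the space of smooth maps $\lie{h}^{\ast}\to U$ all of whose derivatives decrease rapidly on every strip. Let $\cF_{R}(U)$ consist of those supported in $\{|\re\lambda|\leq R\}$, and put $\cF_{c}(U)=\bigcup_{R}\cF_{R}(U)$. Let $\cB(U)$ consist of the holomorphic elements of $\cF(U)$, and let $\cB_{\lie{a}}(U)$ be the analogous space on $\lie{a}^{\ast}$.

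We omit $U$ when $U=\C$. For $U=\cS$ or $\cS_{\eta}$ we take the union over the Fr\'echet spaces $Ue_{\Gamma}$. By nuclearity $\cF_{R}(U)=\cF_{R}\hat{\otimes}U$ is an exact functor of $U$, and likewise for $\cF$ and $\cB$. A \emph{cut-off} is a smooth compactly supported function of $\re\lambda$.

\begin{lemma}\label{lemma:Malgrange}
\begin{enumerate}
\item $\cF_{c}$ is flat over $\cO$, and $\bigcap_{\lambda,k}\q_{\lambda}^{k}(\cF_{c}\otimes_{\cO}L)=0$ for every finitely generated $\cO$-module $L$.
\item The Dolbeault complex with coefficients in $\cF(U)$ is a resolution of $\cB(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Malgrange's division theorem \cite[Chapter VI]{Mal}, on the one point compactification of $\lie{h}^{\ast}$. It implies that a vector of Schwartz functions is the image of another one under a given polynomial matrix as soon as this holds for the Taylor series at every point. Multiplying by a cut-off, we get the same statement for $\cF_{c}$. This proves the second assertion. It also proves the first, because formal power series in $\lambda,\bar{\lambda}$ are flat over $\cO$.

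(2) By completed tensor products, it suffices to show that $\bar{\partial}:\cF\to\cF$ is onto in one variable $z$. Write $g=\sum_{k\in\mathbb{Z}}g_{k}$ with $g_{k}$ supported in $|\re z-k|\leq1$. Then
\[
u_{k}=g_{k}*\frac{e^{z^{2}+n_{k}z}}{\pi z}
\]
lies in $\cF$ and satisfies $\bar{\partial}u_{k}=g_{k}$. Let $n_{k}$ have the sign of $k$. As $|n_{k}|\to\infty$, all seminorms of $u_{k}$ on $\{|\re z|\leq|k|-2\}$ tend to zero. So $\sum u_{k}$ converges in $\cF$ for suitable $n_k$.
\end{proof}

\begin{definition}
A \emph{family} is a $\brgK$-module with a commuting action of $\cO$. Tensor products of a right $\cH\otimes\cO$-module with a family, and their derived functors $\Tor_{i}$, are taken over $\cH\otimes\cO$.
\end{definition}

The Koszul resolution shows that $\Tor_{i}=0$ for $i>\dim G/K+\dim\lie{h}$.

Let $E$ be a finite dimensional rational representation of $P$. Let $p:\lie{h}^{\ast}\to\lie{a}^{\ast}$ be an affine map whose linear part is real. Normalized induction from $E\otimes e^{p(\lambda)}$ gives representations $\pi_{E,p(\lambda)}$ on $X_{E}^{\infty}=C^{\infty}(K\times_{M}E)$. On $K$-finite vectors they define a family $X(E,p)=\cO\otimes X_{E}$. Every $\delta\in\widehat{M}$ extends to a rational representation of $P$ on which $AN$ acts by a character. After a shift of $p$, the families $X(\delta,p)$ formed by the $\pi_{\delta,p(\lambda)}$ are therefore of this kind.

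\subsection{The spherical principal series}
For an indivisible positive root $\beta$, put $\nu_{\beta}=\langle\nu,\beta\rangle/\langle\beta,\beta\rangle$. In terms of root multiplicities, put $a_{\beta}=m_{\beta}/4+1/2$, $b_{\beta}=m_{\beta}/4+m_{2\beta}/2$, and
\[
\mathbf{e}(\nu)=\prod_{\beta}\Gamma(a_{\beta}+\nu_{\beta}/2)^{-1}\,\Gamma(b_{\beta}+\nu_{\beta}/2)^{-1}.
\]
Let $A_{s}(\nu)$, $s\in W_{A}$, be the intertwining operator from $\pi_{1,\nu}$ to $\pi_{1,s\nu}$ which fixes the constant function $1$. Then $(s\cdot\phi)(s\nu)=A_{s}(\nu)\phi(\nu)$ defines an action of $W_{A}$ on meromorphic functions with values in a $K$-isotypic component. We use three known facts. For the first two, due to Kostant, Rallis, Helgason, Johnson and Wallach, see \cite[Chapters III, VI]{He}.
\begin{enumerate}
\item[(a)] Each isotypic component of $\cV$ is free over $\D$, of rank equal to the dimension of the same component of $X_{1}$. The vector $1$ is cyclic for $\pi_{1,\nu}$ if $\mathbf{e}(\nu)\neq0$.
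\item[(b)] $A_{s}(\nu)$ is a product of rank one operators, one for each $\beta$ with $s\beta<0$. On a $K$-type $\tau$, each of them is diagonal in an orthonormal basis independent of $\nu$, with entries
\[
\frac{(a_{\beta}-z)_{j}(b_{\beta}-z)_{k}}{(a_{\beta}+z)_{j}(b_{\beta}+z)_{k}},\qquad z=\nu_{\beta}/2,\quad j,k\leq C(1+|\tau|).
\]
\item[(c)] (\cite{OSW}) The map $u\mapsto\pi_{1,\nu}(u)1$ is a topological isomorphism from $\cS(\cV)$ onto the space of $W_A$-invariant elements of $\cB_{\lie{a}}(X_{1}^{\infty})$.
\end{enumerate}
A Euclidean factor of $G/K$ is covered in (c) by the ordinary Fourier transform.

Let $\cM$ be the closed subspace of those $\phi\in\cB_{\lie{a}}(X_{1}^{\infty})$ for which all isotypic components of all $s\cdot\phi$ are entire. It is stable under multiplication by entire functions of polynomial growth on strips. By (b), it contains every element of $\cB_{\lie{a}}(X_{1}^{\infty})$ which is divisible by $\mathbf{e}$.

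\begin{lemma}\label{lemma:M}
The map in \textup{(c)} extends to a topological isomorphism $\cS(\cV)\otimes_{\D}S(\lie{a})\simeq\cM$.
\end{lemma}

\begin{proof}
For $|\re z|\leq R$ and real $x$, we have $|x-z|/|x+z|\leq1+2R/|x+z|$. So by (b), on each strip some fixed polynomial multiple of $A_{s}(\nu)$ is bounded by a polynomial in $|\nu|$ and $|\tau|$. It follows that $W_{A}$ acts continuously on $\cM$.

Again by (b), the operator attached to a reflection is the identity at generic points of its wall. Hence an anti-invariant element of $\cM$ vanishes on all walls. Formula \eqref{eq:basis} now writes each $\phi\in\cM$, uniquely and continuously, as $\sum h_{i}\phi_{i}$ with invariant $\phi_{i}$. We conclude by (c).
\end{proof}

\begin{proposition}\label{proposition:globalization}
We have $\Tor_{i}(\cF_{R}(\cS),X(E,p))=0$ for $i>0$. The map $u\otimes v\mapsto\pi_{E,p(\lambda)}(u(\lambda))v(\lambda)$ is an isomorphism
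\[
\cF_{R}(\cS)\otimes X(E,p)\simeq\cF_{R}(X_{E}^{\infty}).
\]
\end{proposition}

\begin{proof}
Write $\mu=p(\lambda)$. We first assume that $E$ is trivial, and that $\re\mu_{\beta}\geq1$ for all $\beta>0$ when $|\re\lambda|\leq R$.

Put $\cV'=\cV\otimes_{\D}S(\lie{a})$. It is a projective $\brgK$-module and is free over $S(\lie{a})$. By (a), on each $K$-type the natural map $\cV'\otimes_{S(\lie{a})}\cO\to X(1,p)$ is a square matrix whose determinant is a non-zero constant times a product of forms $\mu_{\beta}+c$, $c>0$. These forms act invertibly on $\cF_{R}(\cS)$. So we may replace $X(1,p)$ by $\cV'\otimes_{S(\lie{a})}\cO$.

This family has the Koszul resolution $\cV'\otimes\cO\otimes\wedge\lie{a}$. By Lemma~\ref{lemma:M}, we must prove that
\begin{equation}\label{eq:Koszul}
\cdots\to\cF_{R}(\cM)\otimes\lie{a}\to\cF_{R}(\cM)\to\cF_{R}(X_{1}^{\infty})\to0
\end{equation}
is exact. The differential $d$ is the contraction with $\nu-\mu$, and the last map is the evaluation at $\nu=\mu$. Put
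\[
\Theta(\nu,\mu)=e^{\langle\nu-\mu,\nu-\mu\rangle}\,\mathbf{e}(\nu)/\mathbf{e}(\mu).
\]
By Stirling's formula, for $\nu$ in a strip, $\Theta$ and its derivatives are bounded by $C(1+|\mu|)^{C}e^{-|\nu-\mu|^{2}/2}$. For $\psi\in\cF_{R}(X_{1}^{\infty})$ we thus have $\Theta\psi\in\cF_{R}(\cM)$. Since $\Theta(\mu,\mu)=1$, the last map of \eqref{eq:Koszul} is onto.

Let $\phi$ be a cycle of degree $i\geq0$, and let $\nu_{j}=\nu(H_{j})$ be coordinates. Taylor's formula gives $1-\Theta=\sum_j(\nu_{j}-\mu_{j})\Theta_{j}$, where the $\Theta_{j}$ and their derivatives grow polynomially on strips. Hence
\[
(1-\Theta)\phi=d\Bigl(\sum_{j}\Theta_{j}H_{j}\wedge\phi\Bigr)
\]
is a boundary in \eqref{eq:Koszul}. On the other hand, Euler's identity gives $\phi=d\phi'$, where
\[
\phi'(\nu)=\int_{0}^{1}t^{i}\sum_{j}H_{j}\wedge\frac{\partial\phi}{\partial\nu_{j}}\bigl(\mu+t(\nu-\mu)\bigr)\,dt.
\]
The function $\phi'$ is entire in $\nu$. It decreases rapidly in $\lambda$ with all derivatives, uniformly for $\nu$ in a strip. So $\Theta\phi'$ has coefficients in $\cF_{R}(\cM)$, and $\Theta\phi=d(\Theta\phi')$ is a boundary too. This proves the first case.

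Tensoring with a rational representation $F$ of $G$ is exact and preserves projectives, and $X(F,p)\simeq F\otimes X(1,p)$. By \eqref{eq:tensor}, the proposition holds for $E=F|_{P}$ under the same assumption on $p$.

Now let $E$ and $p$ be arbitrary. The character $\xi=\det(\mathrm{Ad}|_{\lie{n}})^{2}$ is trivial on $MN$ and equals $e^{4\rho}$ on $A$. Its inverse defines an ample line bundle on the complexification of $G/P$. For large $k$ the bundle defined by $E\otimes\xi^{-k}$ is generated by its sections, so $E$ is a quotient of some $F\otimes\xi^{k}$. Repeating this, we obtain a resolution
\[
\cdots\to F_{1}\otimes\xi^{k_{1}}\to F_{0}\otimes\xi^{k_{0}}\to E\to0
\]
in which every $p+4k_{i}\rho$ satisfies the above assumption. The proposition holds for each term. Since $X(E,p)$ and $\cF_{R}(X_{E}^{\infty})$ are exact functors of $E$, it holds for $E$.
\end{proof}

\subsection{Jacquet integrals}
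For a family $V$, put
\[
\bT(V)=\cF_{c}(\cS_{\eta})\otimes V,\qquad\bT_{i}(V)=\Tor_{i}(\cF_{c}(\cS_{\eta}),V).
\]

\begin{proposition}\label{proposition:Jacquet}
The Jacquet integral $J_{p(\lambda)}$ maps $\cF_{c}(X_{\delta}^{\infty})$ into $\cF_{c}\otimes V_{\delta}$. For a finitely generated $\cO$-module $L$, it induces an isomorphism
\[
\bT(X(\delta,p)\otimes_{\cO}L)\simeq(\cF_{c}\otimes_{\cO}L)\otimes V_{\delta},
\]
and $\bT_{i}(X(\delta,p)\otimes_{\cO}L)=0$ for $i>0$.
\end{proposition}

\begin{proof}
In this proof, homology means $\lie{n}$-homology twisted by $\C_{-\eta}$. We recall the Bruhat filtration \cite{CHM}. The space $X_{\delta}^{\infty}$ has a finite filtration, independent of $\nu$, indexed by the cells $C_{s}=NsP/P$. The quotient attached to $C_{s}$ is complete for the filtration by order of vanishing along $C_{s}$. Its graded pieces $\cS_{s,k}$ are spaces of Schwartz sections of $N$-equivariant vector bundles on $C_{s}$. The stabilizer $N\cap sNs^{-1}$ acts unipotently on their fibers.

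If $s\neq w_{0}$, then $\eta$ is non-trivial on this stabilizer, and $\cS_{s,k}$ has no homology by Shapiro's lemma. The open cell gives the subspace $X^{\circ}\subset X_\delta^\infty$ of $V_\delta$-valued Schwartz functions on $N$. Its homology is $V_{\delta}$ in degree zero, by integration against $\eta$.

Apply the exact functor $\cF_{R}$, and let $N$ act through $\pi_{\delta,p(\lambda)}$. Let $H$ be the Iwasawa projection to $\lie{a}_{0}$. The functions $e^{\pm p(\lambda)(H(ns))}$ and their derivatives grow polynomially in $n$ and $\lambda$ on the strip. Multiplication by them identifies the $N$-module $\cF_{R}(\cS_{s,k})$ with the one for $p=0$, on which $N$ acts only through $\cS_{s,k}$. Hence $\cF_{R}(\cS_{s,k})$ has no homology for $s\neq w_{0}$, and $\cF_{R}(X^{\circ})$ has homology $\cF_{R}\otimes V_{\delta}$ in degree zero. An inverse limit of a sequence of acyclic complexes with surjective transition maps is acyclic. So $\cF_{R}(X^{\circ})\subset\cF_{R}(X_{\delta}^{\infty})$ induces an isomorphism in homology.

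The pointwise map $J_{p(\lambda)}$ annihilates boundaries, and on $\cF_{R}(X^{\circ})$ it is the integration against $\eta$. So it takes values in $\cF_R\otimes V_\delta$ and realizes the isomorphism in degree zero.

Take a projective resolution $\cP_{\bullet}$ of $X(\delta,p)$, and form the double complex $\wedge\lie{n}\otimes\cF_{R}(\cS)\otimes\cP_{\bullet}$. In the direction of $\lie{n}$ it reduces to $\cF_{R}(\cS_{\eta})\otimes\cP_{\bullet}$. In the other direction it reduces to $\wedge\lie{n}\otimes\cF_{R}(X_{\delta}^{\infty})$, by Proposition~\ref{proposition:globalization}. Letting $R\to\infty$, we get the proposition for $L=\cO$. The general case follows from a free resolution of $L$, since $X(\delta,p)$ is free and $\cF_{c}$ is flat over $\cO$.
\end{proof}

\section{The moderate growth case}\label{section:moderate}

\subsection{Admissible families}
We call a family \emph{admissible} if the action of $Z\subset U(\lie{g})$ agrees with that of $Z\subset\cO$, and its $K$-isotypic components are finitely generated over $\cO$. Then $V/\q_{\lambda}V$ has finite length. By Nakayama's lemma, applied to each isotypic component, the localization of $V$ at $\q_\lambda$ is finitely generated. So the Artin--Rees lemma holds for subfamilies of $V$.

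For an irreducible subvariety $Y\subset\lie{h}^{\ast}$, let $\cO_{Y}$ be its coordinate ring. We need Casselman's subrepresentation theorem in the following form.

\begin{lemma}\label{lemma:embedding}
A non-zero finitely generated admissible family has a non-zero subfamily which embeds in an admissible family of the form $X(\delta,p)\otimes_{\cO}\cO_{Y}$.
\end{lemma}

\begin{proof}
Choose an ideal of $\cO$ which is maximal among the annihilators of non-zero vectors. It is prime, and defines a variety $Y$. The vectors it annihilates form a subfamily $V$ which is torsion free over $\cO_{Y}$.

Call a subfamily of $V$ saturated if the quotient is torsion free. Suppose there were an infinite strictly decreasing chain of them. Choose $y\in Y$ at which the countably many isotypic components of the quotients are all locally free. The chain then specializes to an infinite strictly decreasing chain in $V/\q_{y}V$, which is impossible. So we may replace $V$ by a minimal non-zero saturated subfamily. Now every non-zero map from $V$ to a torsion free family over $\cO_Y$ is injective.

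For $w\in W$ put $p_{w}(\lambda)=(w\lambda)|_{\lie{a}}$. Let $L_{\delta,w}$ be the largest quotient of $\Hom_{M}(V_{\delta},V/\lie{n}V)$ on which $\lie{a}$ acts by $p_{w}(\lambda)+\rho$. These are finitely generated $\cO_{Y}$-modules, and only finitely many are non-zero. By Frobenius reciprocity, maps of families $V\to X(\delta,p_{w})\otimes_{\cO}L$ correspond to $\cO$-maps $L_{\delta,w}\to L$.

For each $y\in Y$, the non-zero module $V/\q_{y}V$ maps non-trivially to some principal series, which has infinitesimal character $y$. So the supports of the $L_{\delta,w}$ cover $Y$, and one of them is $Y$. This $L_{\delta,w}$ has a non-zero map to $\cO_{Y}$, which gives the embedding. The target is admissible because $\Lambda_{\delta}+p_{w}(y)\in Wy$ for all $y\in Y$.
\end{proof}

\begin{proposition}\label{proposition:exact}
For every admissible family $V$, we have $\bT_{i}(V)=0$ for $i>0$, and $\bigcap_{\lambda,k}\q_{\lambda}^{k}\bT(V)=0$.
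\end{proposition}

\begin{proof}
The first assertion is proved by descending induction on $i$. If $V$ embeds in an admissible $X=X(\delta,p)\otimes_{\cO}\cO_{Y}$, the exact sequence
\[
\bT_{i+1}(X/V)\to\bT_{i}(V)\to\bT_{i}(X)
\]
and Proposition~\ref{proposition:Jacquet} give $\bT_{i}(V)=0$. By Lemma~\ref{lemma:embedding} and noetherian induction, a finitely generated admissible family is a successive extension of such families. Any admissible family is a union of finitely generated ones. This completes the induction, and $\bT$ is exact on admissible families.

Call $x\in\bT(V)$ null if it vanishes in every $\bT(V/\q_{\lambda}^{k}V)$. Let $V'\subset V$. By exactness, $\bT(V'/(V'\cap\q_{\lambda}^{n}V))$ embeds in $\bT(V/\q_{\lambda}^{n}V)$. By the Artin--Rees lemma, an element of $\bT(V')$ which is null in $\bT(V)$ is therefore null in $\bT(V')$. It follows that the absence of non-zero null elements passes to subfamilies, extensions and increasing unions. It holds for $X$ by Proposition~\ref{proposition:Jacquet} and Lemma~\ref{lemma:Malgrange}(1), so it holds for all $V$.
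\end{proof}

\begin{corollary}\label{corollary:holomorphic}
Let $V$ be a finitely generated admissible family.
\begin{enumerate}
\item An element $x\in\cF(\cS_{\eta})\otimes V$ is zero if $\chi x=0$ in $\bT(V)$ for every cut-off $\chi$.
\item $\Tor_{i}(\cB(\cS_{\eta}),V)=0$ for $i>0$, and $\cB(\cS_{\eta})\otimes V$ is identified with the kernel of $\bar{\partial}$ on $\cF(\cS_{\eta})\otimes V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Resolve $V$ by finite sums of families $\cH e_{\Gamma}\otimes\cO$, and tensor with $\cF(\cS_\eta)$. Choose a locally finite partition of unity $\{\chi_{k}\}$ by cut-offs, and cut-offs $\chi_{k}'$ with locally finite supports such that $\chi_{k}'\chi_{k}=\chi_{k}$. If $\chi_{k}c=db_{k}$ for all $k$, then $c=d(\sum\chi_{k}'b_{k})$. This proves (1). With Proposition~\ref{proposition:exact}, it also proves that $\Tor_{i}(\cF(\cS_{\eta}),V)=0$ for $i>0$.

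By Lemma~\ref{lemma:Malgrange}(2), $\cB(\cS_{\eta})$ has a finite right resolution by sums of copies of $\cF(\cS_{\eta})$. Break it into short exact sequences, starting from the right. All their terms have vanishing higher $\Tor$, so they stay exact after tensoring with $V$. This gives (2).
\end{proof}

\subsection{The Paley--Wiener theorem}
For a finitely generated $\brgK$-module $V$, the family $\tilde{V}=V\otimes_{Z}\cO$ is finitely generated and admissible. The second main theorem is the following.

\begin{theorem}\label{theorem:PW}
The map $f\mapsto\hat{f}$ is a topological isomorphism from $\cS_{\eta}e_{\Gamma}$ onto the subspace of $\cB_{\lie{a}}(U_{\Gamma})$ annihilated by all relations.
\end{theorem}

\begin{proof}
We first check that the map is defined and injective. For $u\in\cS$ and $v\in X_{\delta}$, the $X_{\delta}^{\infty}$-valued function $\pi_{\delta,\nu}(u)v$ is bounded on strips. Replacing $u$ by $\omega^{k}u$, we see that it decreases rapidly there. Multiply it by a cut-off and by a Gaussian in $\lambda|_{\tm}$, and apply Proposition~\ref{proposition:Jacquet}. This shows $\hat{f}\in\cB_{\lie{a}}(U_{\Gamma})$. The map is continuous by the closed graph theorem, and relations annihilate its image.

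By the subrepresentation theorem and Theorem~\ref{theorem:known}(3), (4), every continuous Whittaker functional of an irreducible representation is the restriction of a component of some $J_{\nu}$. So the map is injective by Theorem~\ref{theorem:known}(5).

Next, write $v\in\cB(\cS_{\eta}e_{\Gamma})$ as $v(\lambda)=\int_{\hR}e^{\lambda(t)}g(t)\,dt$. Shifting contours shows that $g$ decreases faster than every exponential. By Lemma~\ref{lemma:multiplier}, the integral $v^{\flat}=\int g(t)*e_{\Gamma}^{\gamma_{t}}\,dt$ converges in $\cS_{\eta}e_{\Gamma}$. The $\delta$-component of its transform is
\begin{equation}\label{eq:flat}
\widehat{v^{\flat}}_{\delta}(\nu)=\frac{1}{|W|}\sum_{w\in W}\bigl[v(w^{-1}(\Lambda_{\delta}+\nu))\bigr]^{\wedge}_{\delta}(\nu).
\end{equation}

Put $\cP=\cH e_{\Gamma}$ and $Y_{\delta,w}=w^{-1}(\Lambda_{\delta}+\lie{a}^{\ast})$. The action of $\cH$ on principal series gives a map of admissible families
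\[
\iota:\tilde{\cP}\to\cX:=\bigoplus_{\delta,w}\Hom\bigl(e_{\Gamma}X_{\delta},\,X(\delta,p_{w})\otimes_{\cO}\cO_{Y_{\delta,w}}\bigr).
\]
This map is injective. Indeed, $\cP$ embeds in $\bigoplus_{\delta}\Hom(e_{\Gamma}X_{\delta},X_{\delta})\otimes S(\lie{a})$ by the subquotient theorem, and $\cO$ is free over $Z$. Moreover $S(\lie{a})\otimes_{Z}\cO\to\bigoplus_{w}\cO_{Y_{\delta,w}}$ is a map of free $S(\lie{a})$-modules of rank $|W|$, which is generically bijective because $\Lambda_{\delta}+\nu$ is generically regular.

By Proposition~\ref{proposition:exact}, $\bT(\tilde{\cP})$ is the kernel of $\bT(\cX)\to\bT(\cX/\tilde{\cP})$. By Proposition~\ref{proposition:Jacquet},
\[
\bT(\cX)=\bigoplus_{\delta,w}(\cF_{c}\otimes_{\cO}\cO_{Y_{\delta,w}})\otimes\Hom(e_{\Gamma}X_{\delta},V_{\delta}),
\]
and $\iota$ sends $u\in\cF_{c}(\cS_{\eta}e_{\Gamma})$ to the functions $[u(\lambda)]^{\wedge}_{\delta}(p_{w}(\lambda))$.

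Now suppose that $\phi\in\cB_{\lie{a}}(U_{\Gamma})$ is annihilated by all relations. Put
\[
\tilde{\phi}_{\delta,w}(\lambda)=\phi_{\delta}(p_{w}(\lambda))\,e^{\langle\zeta,\zeta\rangle},\qquad\zeta=(w\lambda)|_{\tm}-\Lambda_{\delta}.
\]
For each cut-off $\chi$ we get an element $\chi\tilde{\phi}\in\bT(\cX)$. Fix $\lambda_{0}$ and $k$. By linear algebra in a finite dimensional space of jets, there is $f\in\cS_{\eta}e_{\Gamma}$ such that $\hat{f}$ and $\phi$ agree to order $k$ at all the points $p_{w}(\lambda_{0})$. Let $\theta\in C_{c}^{\infty}(\lie{h}^{\ast})$ be equal to $1$ near $\lambda_{0}$. Then
\[
\chi\tilde{\phi}-\iota(\chi\theta f)\in\q_{\lambda_{0}}^{k}\bT(\cX).
\]
So the image of $\chi\tilde{\phi}$ in $\bT(\cX/\tilde{\cP})$ is zero, by Proposition~\ref{proposition:exact}. Thus $\chi\tilde{\phi}\in\bT(\tilde{\cP})$.

Summing over a partition of unity, we obtain $x\in\cF(\cS_{\eta})\otimes\tilde{\cP}$ with $\iota(\chi x)=\chi\tilde{\phi}$ for all $\chi$. Since $\tilde{\phi}$ is holomorphic and $\iota$ commutes with $\bar{\partial}$, we have $\chi\bar{\partial}x=0$ for all $\chi$. By Corollary~\ref{corollary:holomorphic}, $x$ is represented by some $v\in\cB(\cS_{\eta}e_{\Gamma})$. Restricting to $Y_{\delta,w}$, we find that every term of the sum in \eqref{eq:flat} equals $\phi_{\delta}(\nu)$. So $\phi$ is the transform of $v^{\flat}$. The open mapping theorem completes the proof.
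\end{proof}

\begin{proposition}\label{proposition:flat}
The functor $V\mapsto\cS_{\eta}(V)$ is exact. For a map $\cP_{1}\to\cP_{0}$ of finitely generated projective $\brgK$-modules, the induced map of Fr\'echet spaces $\cS_{\eta}(\cP_{1})\to\cS_{\eta}(\cP_{0})$ has closed range.
\end{proposition}

\begin{proof}
The map $v\mapsto v^{\flat}$ is $\cH$-linear. By \eqref{eq:flat} it annihilates $v*z-z(\lambda)v$ for $z\in Z$. So it induces a natural map
\begin{equation}\label{eq:descent}
(\cB(\cS_{\eta})\otimes\tilde{V})^{W}\to\cS_{\eta}(V).
\end{equation}
For $V=\cH e_{\Gamma}$ it is onto, by the preceding proof applied to $\phi=\hat{f}$, followed by averaging over $W$. If $v$ is $W$-invariant and $v^{\flat}=0$, then by \eqref{eq:flat} each holomorphic function $[v(\lambda)]^{\wedge}_{\delta}(p_{w}(\lambda))$ vanishes on $Y_{\delta,w}$. So $\iota(\chi v)=0$ for all $\chi$, and the class of $v$ is zero by Corollary~\ref{corollary:holomorphic}. Both sides of \eqref{eq:descent} are right exact, so it is bijective for every finitely generated $V$. The exactness now follows from Corollary~\ref{corollary:holomorphic}(2) and direct limits. Proposition~\ref{proposition:exact} also gives
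\begin{equation}\label{eq:separated}
\bigcap_{\q,k}\q^{k}\cS_{\eta}(V)=0\qquad\text{for finitely generated }V.
\end{equation}

We claim that $\cS_{\eta}(Q)$ is finite dimensional if $Q$ has finite length. By exactness and the subquotient theorem, we may assume that $Q$ is a principal series. Regard it as a family $X(\delta,p_{1})\otimes_{\cO}\cO/\q_{\lambda}$. Evaluation at $\lambda$ maps $\cB(\cS_{\eta})\otimes Q$ onto $\cS_{\eta}(Q)$. By Corollary~\ref{corollary:holomorphic} and Proposition~\ref{proposition:Jacquet}, the former space embeds in the kernel of $\bar{\partial}$ on $(\cF_{c}/\q_{\lambda}\cF_{c})\otimes V_{\delta}$. By the division theorem, $\cF_{c}/\q_{\lambda}\cF_{c}$ embeds in the antiholomorphic formal power series at $\lambda$. So this kernel is $V_{\delta}$, and the claim follows.

Let $V$ be the cokernel of $\cP_{1}\to\cP_{0}$. By \eqref{eq:separated}, the range in question is the intersection of the kernels of the maps $\cS_{\eta}(\cP_{0})\to\cS_{\eta}(V/\q^{k}V)$. Each kernel is the range of a continuous map of Fr\'echet spaces and has finite codimension. So it is closed.
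\end{proof}

\subsection{Determination of the structure}
We come to the last main theorem.

\begin{theorem}\label{theorem:moderate}
The module $\Wmod$ is injective in the category of all $\brgK$-modules, and is a direct summand of $\cW_K$. In both $\cW_{K}$ and $\Wmod$ the $Z$-finite vectors form a direct summand. These summands are isomorphic to
\[
\bigoplus_{\pi}I(\pi)^{\oplus\dim\pi_{\eta}}
\qquad\text{and}\qquad
\bigoplus_{\pi}I(\pi)^{\oplus\dim\Wh(\pi)},
\]
respectively, where $\pi$ runs through the irreducible $\brgK$-modules.
\end{theorem}

\begin{proof}
Let $V$ be finitely generated, with a resolution $\cP_{\bullet}$ by finitely generated projective modules. Let $\cW'$ be the module of $K$-finite Whittaker distributions of moderate growth, that is, the union of the duals of the spaces $\cS_\eta e_\Gamma$. Then $\Hom_{\gK}(\cP_{\bullet},\cW')$ is dual to $\cS_{\eta}(\cP_{\bullet})$. By Proposition~\ref{proposition:flat} and the Hahn--Banach theorem, $\Ext^{1}(V,\cW')=0$.

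Let $\phi\in\Hom_{\gK}(\cP_{1},\Wmod)$ be a cocycle. It takes values in the Fr\'echet space of Whittaker functions with one fixed exponent $d$. The lemma of Dixmier and Malliavin \cite[\S2]{DM} provides even functions $\alpha_{1},\alpha_{2}\in C_{c}^{\infty}(\R)$ and constants $c_{n}$, decreasing as fast as we wish, such that
\[
\sum_{n\geq0}c_{n}\alpha_{1}^{(2n)}=\delta_{0}+\alpha_{2}
\]
as compactly supported distributions. Choose them so that $\phi_{1}=\sum c_{n}\omega^{n}\phi$ converges. This is again a cocycle.

The Laplace transforms of $\alpha_{1},\alpha_{2}$ are even functions of a variable $s$. Substitute $s^{2}=\omega(\lambda)$, and note that $|\re s|\leq|\re\lambda|$. We get $\gamma_{1},\gamma_{2}\in\cA^{W}$ which decrease rapidly on strips. By Lemma~\ref{lemma:multiplier}(1),
\[
\phi=\gamma_{1}\phi_{1}-\gamma_{2}\phi.
\]
The cocycles $\phi_{1}$ and $\phi$ are coboundaries of some $\psi_{1},\psi_{2}\in\Hom_{\gK}(\cP_{0},\cW')$. So $\phi$ is the coboundary of $\gamma_{1}\psi_{1}-\gamma_{2}\psi_{2}$. By Lemma~\ref{lemma:multiplier}(2), the $\gamma_{i}$ act by convolution with functions in $C_{c}^{\infty}(G)$, so they map $\cW'$ into $\Wmod$. Hence $\Ext^{1}(V,\Wmod)=0$, and $\Wmod$ is injective by Baer's criterion.

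Let $I$ be either $\cW_{K}$ or $\Wmod$. The category is locally noetherian, so the injective envelope of the socle of $I$ is a direct sum of modules $I(\pi)$. It is a direct summand of $I$, and its multiplicities are given by Theorem~\ref{theorem:known}(2), (3). If $V\subset I(\pi)$ is finitely generated and $\q$ annihilates $\pi$, then $\q^{n}V\cap\pi=0$ for large $n$ by the Artin--Rees lemma, and so $\q^{n}V=0$. Thus this summand consists of $Z$-finite vectors. A complement has no irreducible submodule, and hence no non-zero $Z$-finite vector.
\end{proof}

\section{Ending remark}\label{section:ending}

Multipliers commute with left translations. So the isomorphism of Theorem~\ref{theorem:whole} is equivariant for the stabilizer $M^{\eta}$ of $\eta$ in $M$, and each $M^{\eta}$-isotypic part of $\cW_K$ or $\Wmod$ is injective. The standard Whittaker $\brgK$-modules of \cite{T1} are recovered from these parts as joint eigenspaces of $Z$.

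Three questions are left open. First, we used finite dimensional representations in an essential way, so non-linear covering groups are not treated. Second, Theorem~\ref{theorem:PW} concerns $K$-finite functions, as Arthur's theorem does; removing this restriction would require estimates uniform in $\delta$ and in the $K$-type. Third, the relations in that theorem are defined abstractly, like the Arthur--Campoli relations, and it would be interesting to find explicit generators for them.

\begin{thebibliography}{GKKS}

\bibitem[A]{A} J. Arthur, A Paley--Wiener theorem for real reductive groups, Acta Math. 150 (1983), 1--89.

\bibitem[vdB]{vdB} E. P. van den Ban, Uniform temperedness of Whittaker integrals for a real reductive group, preprint, 2023.

\bibitem[BS]{BS} E. P. van den Ban and S. Souaifi, A comparison of Paley--Wiener theorems for real reductive Lie groups, arXiv:1111.3973.

\bibitem[B]{B} J. Bernstein, On the support of Plancherel measure, J. Geom. Phys. 5 (1988), 663--710.

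\bibitem[BK]{BK} J. Bernstein and B. Kr\"otz, Smooth Fr\'echet globalizations of Harish-Chandra modules, Israel J. Math. 199 (2014), 45--111.

\bibitem[CHM]{CHM} W. Casselman, H. Hecht and D. Mili\v{c}i\'c, Bruhat filtrations and Whittaker vectors for real groups, Proc. Sympos. Pure Math. 68 (2000), 151--190.

\bibitem[CS]{CS} K. Y. Chan and G. Savin, Bernstein--Zelevinsky derivatives: a Hecke algebra approach, Int. Math. Res. Not. (2019), 731--760.

\bibitem[D]{D} P. Delorme, Th\'eor\`eme de Paley--Wiener pour les fonctions de Whittaker sur un groupe r\'eductif $p$-adique, arXiv:0905.2598.

\bibitem[DM]{DM} J. Dixmier and P. Malliavin, Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables, Bull. Sci. Math. 102 (1978).

\bibitem[GKKS]{GKKS} H. Gimperlein, B. Kr\"otz, J. J. Kuit and H. Schlichtkrull, A Paley--Wiener theorem for Harish-Chandra modules, arXiv:2010.04464.

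\bibitem[GW]{GW} R. Goodman and N. R. Wallach, Whittaker vectors and conical vectors, J. Funct. Anal. 39 (1980), 199--279.

\bibitem[Ha]{Ha} M. Hashizume, Whittaker functions on semisimple Lie groups, Hiroshima Math. J. 12 (1982), 259--293.

\bibitem[He]{He} S. Helgason, Geometric analysis on symmetric spaces, 2nd ed., Math. Surveys Monogr. 39, Amer. Math. Soc., 2008.

\bibitem[Ho]{Ho} L. H\"ormander, An introduction to complex analysis in several variables, 3rd ed., North-Holland, 1990.

\bibitem[Ka]{Ka} M. Kashiwara, Equivariant derived category and representation of real semisimple Lie groups, Lecture Notes in Math. 1931, Springer, 2008, 137--234.

\bibitem[Kos]{Kos} B. Kostant, On Whittaker vectors and representation theory, Invent. Math. 48 (1978), 101--184.

\bibitem[L]{L} T. E. Lynch, Generalized Whittaker vectors and representation theory, Thesis, MIT, 1979.

\bibitem[Mal]{Mal} B. Malgrange, Ideals of differentiable functions, Oxford Univ. Press, 1966.

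\bibitem[M]{M} H. Matumoto, Whittaker vectors and the Goodman--Wallach operators, Acta Math. 161 (1988), 183--241.

\bibitem[OP]{OP} M. Olbrich and G. Palmirotta, Solvability of invariant systems of differential equations on $\mathbb{H}^{2}$ and beyond, arXiv:2206.01835.

\bibitem[OSW]{OSW} T. Oshima, Y. Saburi and M. Wakayama, Paley--Wiener theorems on a symmetric space and their application, Differential Geom. Appl. 1 (1991), 247--278.

\bibitem[T1]{T1} K. Taniguchi, On the composition series of the standard Whittaker $\brgK$-modules, Trans. Amer. Math. Soc. 365 (2013), 3899--3922.

\bibitem[T2]{T2} K. Taniguchi, Socle filtrations of the standard Whittaker $\brgK$-modules of $Spin(r,1)$, Kyoto J. Math. 55 (2015), 43--61.

\bibitem[T3]{T3} K. Taniguchi, On the self-adjoint properties of the standard Whittaker $\brgK$-modules, arXiv:2607.08245.

\bibitem[W]{W} N. R. Wallach, Real reductive groups I, II, Academic Press, 1988, 1992.

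\end{thebibliography}

\end{document}
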